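# Induced disjoint paths in minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all fixed k and h, Induced k-Disjoint Paths can be solved in polynomial time on K_h-minor-free graphs. This was known for graphs of bounded genus, and the minor-free case was recorded as open by Aboulker, Bonnet, Picavet and Trotignon. The main step is an irrelevant-vertex theorem for induced paths that uses O(log n) nested cycles, and we show that the logarithm is necessary in that theorem. We also prove that two related problems, both tractable on bounded genus, are NP-complete on minor-free graphs: detecting a fixed induced minor, and linking three terminal pairs by paths at pairwise distance at least three.

## 1. Introduction

An instance of **Induced k-Disjoint Paths** is an n-vertex graph G with pairwise disjoint pairs of *terminals* {s₁,t₁}, …, {s_k,t_k}, where s_i = t_i is allowed. A *solution* consists of an s_i–t_i path for each i, such that the paths are pairwise *anticomplete*: disjoint, and with no edge between them.

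### Previous results

The problem is NP-complete for k = 2 [3], even on string graphs of bounded degree [1]. For fixed k, Kawarabayashi and Kobayashi solved it in linear time on planar graphs [15] and in polynomial time on graphs of bounded genus [17].

Golovach, Stamoulis and Thilikos [10] proved that model checking for FO+SDP is fixed-parameter tractable on graphs of bounded genus. This logic extends first-order logic by predicates for paths at prescribed pairwise distance. Their theorem covers induced disjoint paths, induced subdivisions and induced minors.

Aboulker, Bonnet, Picavet and Trotignon [1] write: "It is believed that the tractability of Induced k-Disjoint Paths (and perhaps even of FO+SDP model checking) holds more generally in classes excluding a fixed minor". They note that this has not been proved.

On proper minor-closed classes, van 't Hof, Kamiński, Paulusma, Szeider and Thilikos [13] showed that testing for a *planar* induced minor H is fixed-parameter tractable.

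### New results

**Theorem 1.** For all fixed k and h, Induced k-Disjoint Paths can be solved in deterministic polynomial time on K_h-minor-free graphs.

**Corollary 2.** For fixed h, r and H, one can decide in polynomial time whether a K_h-minor-free graph contains an induced subdivision of H, and whether it has an induced path, cycle or tree through r given vertices.

**Theorem 3.** There are an integer h and a graph H such that the following problems are NP-complete on K_h-minor-free graphs.

- (a) For any fixed d ≥ 3: decide whether three given terminal pairs can be linked by paths at pairwise distance at least d.
- (b) Decide whether H is an induced minor.

Thus the belief quoted above is correct for induced paths and, unless P = NP, incorrect for FO+SDP. Part (b) shows that planarity of H cannot be dropped from [13], although the result is sometimes quoted without it (see the introduction of [8]).

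The exponent in Theorem 1 depends on k and h. We do not prove fixed-parameter tractability.

### Method

We follow the scheme that Golovach, van 't Hof and Paulusma [9] used for Planar Contraction, which adapts the irrelevant-vertex technique of Robertson and Seymour [18] to a property that is not minor-closed:

1. Set aside a bounded set of apex vertices.
2. Among many subwalls, find one that the apices do not see.
3. Use its nested layers to show that its centre is irrelevant.
4. Repeat until the treewidth is small.

For induced paths, a constant number of layers does not by itself make the centre irrelevant (Proposition 8). We show that O(log n) layers do, because an optimal solution that reaches the centre must branch exponentially on its way out. Logarithmic treewidth then suffices for a polynomial algorithm.

## 2. Tools

Graphs are finite and simple, and drawings are polygonal. A *model* of a minor is its family of branch sets. Let Λ_ℓ be the ℓ×ℓ grid together with one vertex adjacent to all grid vertices.

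An *r-wall* is a subdivided brick wall with r disjoint horizontal paths (rows) and r disjoint vertical paths (columns). Its corners are the ends of the first and last columns. It has a unique embedding in the sphere. Its *layers* are the nested cycles obtained by repeatedly peeling off the perimeter.

We use the standard fact that, for any family of pairwise intersecting connected vertex sets, every tree decomposition has a bag meeting all of them. We also use the following results.

**(T1) Vital linkages** [19]. For every k there is w(k) with the following property. Suppose that k disjoint paths cover all vertices of a graph M, and that no other system of disjoint paths in M links the same pairs of ends. Then tw(M) ≤ w(k).

**(T2) Linear walls** ([7]; algorithm in [11]). For fixed h there is a polynomial-time algorithm that, given r and a K_h-minor-free graph, finds an r-wall or a tree decomposition of width O(r).

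A *rendition* of a graph consists of the following data.

- A closed disc Δ, and a set of vertices, called *nodes*, identified with distinct points of Δ.
- Closed discs in Δ, called *cells*, that meet each other only in nodes. Each cell contains at most three nodes, all on its boundary.
- An expression of the graph as the union of an *outer part* and one *flap* for each cell. The nodes of a flap are those of its cell. Its other vertices lie in no other flap and not in the outer part. The nodes in the outer part lie on the boundary of Δ.

**(T3) Flat walls** ([18, 16]; we use a weakening of the formulation in [20]). For fixed h there are constants a, b and a polynomial-time algorithm as follows. Given r and a wall of height at least br in a K_h-minor-free graph G, it finds a set A of at most a vertices, a rendition of G − A, and a wall of height at least r in the union of the flaps whose four corners are nodes.

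**(T4) An apex over a grid** [6]. For every ℓ there is g with the following property. Join a new vertex to g vertices of a square grid, each at distance at least g from the boundary of the grid. The resulting graph has a Λ_ℓ minor.

The *torso* at a bag of a tree decomposition is the graph induced on that bag, with its intersection with each neighbouring bag made into a clique.

**(T5) Decomposition** [12, Section 4]. For fixed h there are a and ℓ such that, for a K_h-minor-free graph, one can compute in polynomial time a tree decomposition in which each torso becomes Λ_ℓ-minor-free after deleting at most a vertices.

Grohe states that, after the deletion, all minors of the torso have local treewidth bounded by a fixed linear function. This excludes Λ_ℓ for large ℓ, since Λ_ℓ has radius one. The deleted sets can be found by enumeration and minor testing [18].

**(T6) Representative partitions** [4]. Given a family 𝒜 of partitions of a u-element set, one can find in time |𝒜|·2^{O(u)} a subfamily 𝒜′ of size at most 2^u with the following property. For every partition π, if the join of π with some member of 𝒜 has one block, then so does its join with some member of 𝒜′.

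**(T7) One vortex** (a special case of [14]). For every p there is h with the following property. Let v₁, v₂, … occur in this order on the outer face of a plane graph. After adding any edges v_iv_j with |i − j| ≤ p, the graph is K_h-minor-free.

## 3. Logarithmically many cycles suffice

A *plane disc* of an instance is a closed disc Δ with a crossing-free drawing of a subgraph of G in Δ, such that:

- edges meet the boundary of Δ only in their ends;
- every vertex drawn in the interior of Δ is a non-terminal and has all its incident edges drawn.

Nothing is assumed about the rest of G.

**Theorem 4.** Let q = w(k) + 2, n ≥ 2 and ν = 8q²⌈log₂ n⌉. Consider an instance with at most n vertices and a plane disc Δ. Let C₀, …, C_ν be disjoint cycles drawn in the interior of Δ, bounding closed discs D₀ ⊃ … ⊃ D_ν. If the instance has a solution, then it has one with no vertex in D_ν.

### Setup

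Call the vertices of C₀, C₄, C₈, …, C_ν *tolls*. Choose a solution with as few tolls as possible and, subject to that, as few vertices as possible. Let L be the union of its paths. A chord could be used as a shortcut, so **L is an induced subgraph of G**.

An *arc* is the closure of a component of the intersection of L with the interior of Δ. It is a subpath of L with both ends on the boundary of Δ. Arcs are edge-disjoint, so there are fewer than n of them. A *region* is a component of the interior of Δ with the arcs removed.

Each arc is incident with two regions. With regions as vertices and arcs as edges, we obtain a tree T. (A similar tree is used for ordinary linkages in [2].)

Let T_j be formed by the arcs that meet D_{4j}. An arc that lies between two others in T separates them in the interior of Δ, and D_{4j} is connected. Hence each nonempty T_j is a subtree, and T₀ ⊇ T₁ ⊇ ….

We use one elementary fact about curves.

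**(F)** Let a simple closed curve Z bound an open disc Ω. Suppose that a simple closed curve C separates two points p, p′ of Z ∖ C. Then C has a subarc with interior in Ω whose ends lie in different components of Z ∖ {p,p′}.

Indeed, C ∩ Ω consists of finitely many disjoint crosscuts. If none of them separated p from p′, a curve through Ω would join p to p′ while avoiding C.

### Three lemmas

**Lemma 5.** Let t ≡ 2 (mod 4), and let K ⊆ V(C_t) ∖ V(L) be connected in G. If x and y are neighbours of K on the same arc P, then the subpath P[x,y] contains no toll.

*Proof.* Every neighbour of K lies on or between C_{t−1} and C_{t+1}, so x and y are not tolls. Suppose that an internal vertex p of P[x,y] is a toll. Close P[x,y] into a cycle Z by a path through K, and let Ω ⊂ Δ be the open disc bounded by Z.

No vertex of L lies in Ω. Such a vertex would be joined to a terminal by a path in L − V(P[x,y]). This path would avoid Z and hence stay in Ω, but Ω contains no terminal.

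One of C_{t−1} and C_{t+1} separates p from K. By (F), this cycle has a subpath Q with interior in Ω whose ends u, u′ lie on P[x,y], on opposite sides of p. Replace P[u,u′] by Q.

The new vertices lie in Ω, so all their neighbours lie in Ω ∪ Z. In particular, they have no neighbours on the other paths of the solution. We obtain a solution that omits p and uses no new toll, a contradiction. ∎

**Lemma 6.** For j ≥ 1, every vertex of T_j has degree at least two in T_{j−1}.

*Proof.* Let R be a region incident with an arc P of T_j, and suppose that no other arc incident with R meets D_{4j−4}. Choose a toll p on P ∩ C_{4j}. Let Ω be the component of the interior of Δ minus P that contains R.

The cycle C_{4j−1} separates p from the boundary of Δ. By (F), it has a subpath Q with interior in Ω whose ends lie on P, on opposite sides of p.

The interior of Q starts in R and meets no other arc incident with R, so it stays in R. Any neighbour in L of an internal vertex of Q lies in D_{4j−2} and on an arc incident with R. It therefore lies on P. Rerouting P along Q gives a solution with fewer tolls, a contradiction. ∎

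**Lemma 7.** For j ≥ q, the tree T_j has no path with q edges whose internal vertices all have degree two in T_{j−q}.

*Proof.* Suppose that P₁, …, P_q are the arcs of such a path, and let R_i be the region between P_i and P_{i+1}. Put

I = {4i + 2 : j − q ≤ i < j}.

For each of the q indices t ∈ I, the cycle C_t meets every P_i. Let S_t be a minimal subpath of C_t from P₁ to P_q.

Among the arcs incident with R_i, only P_i and P_{i+1} meet D_{4(j−q)}. Hence S_t stays in the union of the arcs P₁, …, P_q and the regions R₁, …, R_{q−1}. It meets every P_i, because the intermediate arcs separate P₁ from P_q.

*An auxiliary graph.* Define three kinds of connected sets.

- A *hub* is a component of L minus its tolls.
- A *toll link* is a component of the subgraph of L induced by its tolls.
- A *rung* is a component of G[V(S_t) ∖ V(L)], for some t ∈ I.

Toll links and rungs are together called *links*. They have the following properties.

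1. *Hubs are pairwise anticomplete.* This holds because L is induced.
2. *Links are pairwise anticomplete.* Two toll links, or two rungs with the same t, are components of one induced subgraph. Any other two links are separated by a cycle of odd index.
3. *Each link has neighbours in at most two hubs.* For toll links, this holds because L is an induced union of paths. A rung lies in some R_i, and its neighbours lie in D_{4(j−q)}. Its neighbours in L therefore lie on P_i or P_{i+1}. By Lemma 5, those on one arc lie in one hub.

Let M be the graph whose vertices are the hubs, two hubs being adjacent if some link has neighbours in both. Terminals are not tolls. So L determines k disjoint paths L* in M that cover V(M), and the edges of L* correspond bijectively to the toll links.

*The treewidth of M is small.* Suppose that a different system L′ of disjoint paths in M links the same pairs as L*. Then L′ omits an edge of L*.

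For each path of L′, take the union of its hubs and of one link for each of its edges. Use the toll link for an edge of L*, and a rung otherwise. These k sets are connected and contain the respective terminal pairs. By properties 1–3 they are pairwise anticomplete, so they contain a solution.

Rungs contain no tolls, and one toll link has been omitted. This contradicts the choice of L. By (T1), tw(M) ≤ w(k) = q − 2.

*The treewidth of M is large.* Let X_i be the set of hubs that lie on P_i between its first and last tolls. The sets X₁, …, X_q are disjoint and connected in M. Since C₀ consists of tolls, X_i includes every hub that meets P_i strictly inside C₀.

For t ∈ I, let Y_t be the set of hubs that meet S_t. It is connected in M, because S_t passes only through hubs and rungs. The sets Y_t are disjoint, because any two of the paths S_t are separated by a cycle of tolls. Every X_i meets every Y_t.

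The sets X_i ∪ Y_t are therefore connected and pairwise intersecting. A set of fewer than q vertices misses some X_i and some Y_t. Hence tw(M) ≥ q − 1, a contradiction. ∎

### Proof of Theorem 4

Let m_j be the number of edges of T_j, and suppose that j ≥ q and m_j ≥ 1. Call a vertex of T_j *active* if it is incident with an edge of T_{j−q} that is not in T_j. Let α be the number of active vertices. An edge outside the subtree T_j has at most one end in it, so

m_{j−q} ≥ m_j + α.

By Lemma 6, every leaf of T_j is active. Hence T_j has fewer than α vertices of degree at least three. Cut T_j at these vertices and at the active ones. This gives fewer than 2α paths, each with fewer than q edges by Lemma 7. Thus m_j ≤ 2qα, and

m_{j−q} ≥ (1 + 1/(2q)) · m_j.

If L meets D_ν, then m_{ν/4} ≥ 1. Apply the inequality 2q⌈log₂ n⌉ times. Since (1 + 1/(2q))^{2q} ≥ 2, we get m₀ ≥ n. But there are fewer than n arcs. ∎

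### The logarithm is necessary

The following construction uses two paths that force each other, as in Bienstock's reduction [3].

**Proposition 8.** For every p ≥ 2 there is a solvable instance with k = 2 and O(5^p) vertices that has a plane disc with p − 1 disjoint nested cycles, such that every solution has a vertex strictly inside the innermost cycle.

*Proof.* We define plane *blocks* B_j, in which vertices have heights. The block B₀ is empty. To form B_j:

- Place five copies of B_{j−1} side by side.
- Between consecutive copies put a vertical path, a *leg*, with one vertex at each height 0, …, j − 1.
- Join a new vertex α to the tops of the first two legs, and a new vertex β to the tops of the last two. This creates an α-arch and a β-arch. Draw α and β at height j − ½.
- Add a *roof* vertex at height j, adjacent to α and β.
- For 1 ≤ i < j, join the vertex at height i of each new leg to the nearest roof at height i on each side.

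Draw B_p on a cylinder. For 1 ≤ i < p, the vertices at height i form a path, which we close into a cycle around the cylinder. Capping the top gives a disc with the height-zero vertices on its boundary.

List all nonempty blocks of the recursion in nondecreasing order of height. Using edges outside the disc, concatenate their α-arches in this order into one path, and their β-arches into another. Attach the terminals as pendant ends. These two paths form a solution.

By induction along the list, every solution begins by following these two paths through the arches of the listed blocks. Suppose this holds before the current block. Each earlier roof is adjacent to both paths, so neither path can use it. The legs of the current block are adjacent to no other roofs, so the paths must reach its vertices α and β. Its roof is then unusable as well, and both paths complete their arches.

In particular, every solution uses the vertex α of B_p. ∎

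## 4. Graphs without a Λ_ℓ minor

**Theorem 9.** Fix k and ℓ. Given an instance on a Λ_ℓ-minor-free graph, one can in polynomial time delete non-terminal vertices to obtain an equivalent instance, together with a tree decomposition of it of width O(log n).

*Proof.* The graph G has no K_{ℓ²+1} minor. Let r be a sufficiently large constant multiple of log n. By (T2) and (T3), we either obtain the required decomposition, or we obtain a set A with |A| ≤ a, a rendition of G − A in a disc Δ, and a wall W of height at least r whose corners are nodes.

In the second case we find one vertex whose deletion preserves the answer. Repeating this at most n times proves the theorem.

**Step 1: a plane graph.** Let U be the component containing W of the union of the flaps. From now on, consider only nodes in U. A *lump* is a component of U minus its nodes. Each lump K lies in one flap, so N_U(K) is a set of at most three nodes of one cell.

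A lump K *realises* a set S of two or three nodes if some connected subset of K is adjacent to the nodes of S and to no other node. In particular, K realises N_U(K) whenever |N_U(K)| ≥ 2.

Let Π consist of the nodes, the edges of U between nodes, and one new vertex g_S with neighbourhood S for each realised set S. The graph Π is connected.

It can be drawn in Δ cell by cell. A cell with nodes x, y, z has to accommodate at most one vertex adjacent to all three and, for each pair, one edge and one path of length two. These can be drawn without crossings.

**Step 2: 3(tw(Π) + 1) ≥ r.** Take an optimal tree decomposition of Π and replace each g_S by S in every bag. For each lump K, attach a leaf bag K ∪ N_U(K) to a bag containing N_U(K). This is a tree decomposition of U. Some bag meets every union of a row and a column of W.

That bag is not of the form K ∪ N_U(K). To see this, take four disjoint end segments of the first and last columns, each containing a corner and meeting four rows. One segment avoids N_U(K). So does some row meeting that segment, and so does some column. Their union is connected, avoids N_U(K), and contains a node. It therefore avoids K too.

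The bag thus has at most 3(tw(Π) + 1) vertices. It has at least r vertices, since it meets all rows or all columns.

**Step 3: a subwall that the apices do not see.** Take g from (T4), and choose a constant m > 2g with

(m − 2g)² > ag + 2k + 1.

Let ν be the number in Theorem 4 for 4n vertices. By Step 2 and the choice of r, applying (T2) to Π gives a wall that contains an m×m array of disjoint subwalls away from its perimeter, each with at least ν + 4 layers.

View Δ as part of the sphere. The perimeters of the subwalls bound pairwise disjoint closed discs E_{ij} containing the respective subwalls. The complement of Δ is connected and avoids Π, so all but at most one of these discs lie in Δ.

The part of Π in E_{ij} is connected, because Π is connected and E_{ij} is bounded by a cycle. Adding pieces of rows and columns between neighbouring subwalls gives a model (X_{ij}) of the m×m grid in Π, where X_{ij} contains all vertices in E_{ij}.

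We transfer this model to U. Let X′_{ij} initially be the set of nodes in X_{ij}. Then assign each lump K as follows.

- If some X_{ij} contains two vertices of N_U(K), or all of N_U(K), add K to X′_{ij}.
- Otherwise, consider the at most three branch sets that meet N_U(K). The grid has no triangle, so the grid edges among these sets, if there are any, have a common end. Add K to the set at that end.

Every path x g_S y inside a branch set can now be replaced by a path through a lump assigned to that set. So each X′_{ij} is connected.

Two branch sets that are adjacent in the grid contain nodes that are either adjacent in U or adjacent to a common lump. In the second case, the lump was assigned to one of the two sets. Thus (X′_{ij}) is a model of the grid in U.

Consider the (m − 2g)² positions at distance at least g from the boundary of the grid. By (T4), each vertex of A has neighbours in fewer than g of the corresponding sets X′_{ij}. By the choice of m, we can find a position such that

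(∗) E_{ij} ⊆ Δ, and X′_{ij} contains no terminal and no neighbour of A.

Let E ⊂ E_{ij} be the closed disc bounded by the third layer of this subwall. The next ν + 1 layers are nested cycles in the interior of E. The vertices g_S are pairwise non-adjacent, so the last of these cycles contains a node v.

**Step 4: v is irrelevant.** Let 𝒦 be the set of lumps with a neighbour in E. For K ∈ 𝒦, any two vertices of N_U(K) are at distance at most two in Π. Hence N_U(K) ⊆ E_{ij}, and so K ⊆ X′_{ij}. By (∗), K contains no terminal and N_G(K) = N_U(K).

Form Ĝ from G by deleting the lumps in 𝒦 and adding the vertex g_S for every set S that they realise. Then Ĝ has at most 4n vertices.

The graph Ĝ contains the part of Π drawn in E, since every g_S in E has a neighbour in E. By (∗) and the definition of a rendition, every vertex in the interior of E is a non-terminal with the same neighbours in Ĝ as in Π. Ignoring the edges along its boundary, E is therefore a plane disc of Ĝ. By Theorem 4, Ĝ has a solution if and only if Ĝ − v has one.

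It remains to translate solutions between G and Ĝ.

- Given a solution in G, replace each maximal subpath inside a lump of 𝒦 by g_S, where S is the set of nodes adjacent to that subpath. No node of S lies on another path. We obtain pairwise anticomplete connected sets containing the terminal pairs, and hence a solution in Ĝ.
- Given a solution in Ĝ, replace each g_S on it by a connected set that witnesses S in a lump of 𝒦. Two different paths cannot use the same lump, since each would contain two of its at most three neighbours. Again we obtain pairwise anticomplete connected sets, and hence a solution in G.

Neither translation introduces v. Therefore G has a solution if and only if G − v has one. ∎

**Corollary 10.** For fixed k and ℓ, Induced k-Disjoint Paths can be solved in polynomial time on Λ_ℓ-minor-free graphs.

*Proof.* By Theorem 9, it suffices to solve an instance with a decomposition of width τ in time 2^{O(τ)}n^{O(1)}.

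Consider partial colourings of V(G) with colours 1, …, k in which s_i and t_i have colour i and no edge joins different colours. Add auxiliary edges t_is_{i+1} for i < k, exempt from the colour condition. Since there are only k − 1 auxiliary edges, the coloured vertices induce a connected graph exactly when every colour class is connected. So a solution exists exactly when such a connected colouring exists.

Add the terminals to every bag and run the usual connectivity dynamic program. For each bag and each partial colouring of it, consider the extensions to the vertices below the bag in which every component meets the bag. Store the partitions that these components induce on the coloured vertices of the bag.

Whether a given completion is connected depends on the extension only through its partition, by a join with the partition induced by the completion. We may therefore apply (T6) after every step. There are at most (k+1)^{τ+2k+1} colourings per bag, with 2^{O(τ)} stored partitions for each. ∎

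## 5. All minor-free graphs

Let R ⊆ V(G) be a set of *roots*. For X ⊆ V(G), the components of G[X] induce a partition of X ∩ R. The *signature* sig(G,R) is the set of all partitions of subsets of R that arise in this way.

An instance has a solution exactly when the partition into terminal pairs belongs to the signature of its terminal set. So it suffices to compute signatures.

Signatures compose. Suppose that G = G₁ ∪ G₂, and that R₁ ⊆ V(G₁) contains both V(G₁) ∩ V(G₂) and R ∩ V(G₁). Then sig(G,R) is determined by G₂ and sig(G₁,R₁). This is because G[X] is the union of the subgraphs that X induces in G₁ and G₂, and these meet only in R₁.

**Lemma 11.** Fix r, a and ℓ. Given G and vertex sets R and A such that |R| ≤ r, |A| ≤ a and G − A has no Λ_ℓ minor, one can compute sig(G,R) in polynomial time.

*Proof.* Assume r ≥ 2. A *guess* consists of a vertex set F and pairwise disjoint terminal pairs {s_i,t_i} outside F ∪ R ∪ A. Let Z be the set of these terminals. The *skeleton* of the guess is G[F ∪ Z] with an edge s_it_i added whenever s_i ≠ t_i.

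The guess is *feasible* if the pairs have a solution in

G − (F ∪ R ∪ A) − (N(F) ∖ Z).

This is a subgraph of G − A. By Corollary 10, all feasible guesses of bounded size can be listed in polynomial time.

For a feasible guess, choose a solution whose paths are induced. Together with F, it induces a subdivision of the skeleton, and no subdividing vertex is a root. Hence the partition that the skeleton induces on F ∩ R belongs to sig(G,R).

Conversely, let X be an inclusion-minimal set realising a given member of the signature. We show that a feasible guess of bounded size gives the same partition.

By minimality, every component Y of G[X] contains a root, and every leaf of every spanning tree of Y is a root. So spanning trees of Y have at most r leaves. Since every forest in Y extends to a spanning tree, we get two consequences.

- Y has maximum degree at most r.
- Y has no r vertices of degree at least three at pairwise distance at least three. Such vertices would give r disjoint claws, and hence a spanning tree with at least r + 2 leaves.

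Thus Y has at most r(r² + 1) vertices of degree at least three. There are at most r components.

Let F consist of X ∩ (R ∪ A) and all vertices of degree at least three in G[X]. Its size is bounded. The components of G[X ∖ F] are at most r|F| paths, and only their ends have neighbours in F. The set F and these pairs of ends form the required guess. ∎

*Proof of Theorem 1.* Let R be the terminal set. Compute the decomposition in (T5) and root it. For a tree vertex x, write β_x for its bag, A_x for the set deleted from its torso, and V_x for the union of the bags at or below x.

Let R_x consist of R ∩ V_x and the intersection of β_x with its parent bag, if it has one. That intersection is a clique of the torso, so |R_x| ≤ 2k + a + ℓ².

Up to renaming roots, there are only finitely many signatures on this many roots. For each one that occurs in some graph, fix a rooted graph that has it. Let c bound the sizes of these *representatives*. This finite table depends only on k and h.

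We compute sig(G[V_x],R_x) from the leaves upwards. For each child y of x, take a representative of sig(G[V_y],R_y), with root set R_y and otherwise new vertices. Let G_x be the union of G[β_x] and these representatives. By composition,

sig(G_x,R_x) = sig(G[V_x],R_x).

Every component of G_x − β_x has at most c vertices, and its neighbourhood is a clique of the torso at x.

We claim that G_x − A_x has no Λ_{ℓ′} minor, where ℓ′ = (ℓ + 1)(c + 1). Suppose it has one. Merge the grid branch sets in (c+1)×(c+1) squares, keep an ℓ×ℓ array of these squares, and merge one spare square with the apex branch set.

This gives a model of Λ_ℓ in which every branch set has more than c vertices, and so meets β_x. Restrict the branch sets to β_x. Any connection through a component of G_x − β_x can be replaced by an edge of the torso. We obtain a model of Λ_ℓ in the torso minus A_x, a contradiction.

Lemma 11 therefore computes sig(G_x,R_x) in polynomial time. At the root we obtain sig(G,R). ∎

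*Proof of Corollary 2.* Enumerate guesses of bounded size as in Lemma 11, with A = ∅, and test feasibility using Theorem 1.

For induced subdivisions, take R = ∅ and accept if a feasible guess has a skeleton that is a subdivision of H. For the other problems, let R be the given vertices, and accept if a feasible guess has R ⊆ F and a skeleton that is a path, cycle or tree, as required.

Acceptance is correct because a feasible guess yields an induced subdivision of its skeleton. Conversely, a minimal witness yields an accepted guess of bounded size. For a subdivision of H, take F to be its branch vertices. Otherwise take F to be R together with the vertices of degree at least three in the witness. ∎

## 6. Hardness

Both problems in Theorem 3 are in NP. We reduce from SAT. Let φ have variables x₁, …, x_n and m ≥ 1 clauses.

### A routing problem

We build a graph Γ from 4n *rows*. Row 4i − 3 is labelled x_i and row 4i − 1 is labelled ¬x_i. The even rows are unlabelled *buffers*, and row 2i is the i-th buffer.

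Row r has vertices c_{r,0}, …, c_{r,m}. For each clause j it also has the following *middle vertices*, each adjacent to c_{r,j−1} and c_{r,j}:

- an upper vertex u_{r,j}, unless r = 4n;
- a lower vertex l_{r,j}, unless r = 1;
- a *bypass* b_{r,j}, if the label of row r occurs in clause j.

The pairs {u_{r,j}, l_{r+1,j}} are called *conflicts*. They are not edges of Γ.

For the two rows of variable i, and for the i-th buffer, the *entry* is c_{r,0} and the *exit* is c_{r,m} if i is odd. If i is even, these roles are reversed. Add the following edges.

- Join both exits of each variable to both entries of the next variable.
- Join the exit of each buffer to the entry of the next buffer.
- Join new terminals s₁, s₂ to both entries of the first variable, and t₁, t₂ to both exits of the last variable.
- Join a new terminal s₃ to the entry of the first buffer, and t₃ to the exit of the last buffer.

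The graph Γ has two components, and each conflict has one vertex in each of them.

Call three disjoint s_i–t_i paths P₁, P₂, P₃ in Γ *good* if P₂ uses no bypass and no conflict has both its vertices used.

**Lemma 12.** Good paths exist if and only if φ is satisfiable.

*Proof.* Suppose that good paths exist. Then P₃ traverses every buffer.

Let r and r′ be the two rows of a variable. Every pair {c_{r,j}, c_{r′,j′}} separates {s₁,s₂} from {t₁,t₂}. So P₁ contains all c-vertices of one of these rows, and P₂ contains all c-vertices of the other. Make the label of the row of P₁ true.

The middle vertices at position (r,j), together with c_{r′,0}, also separate {s₁,s₂} from {t₁,t₂}, and likewise with r and r′ exchanged. Thus some middle vertex is used at every position of every row.

Suppose that no bypass is used for clause j. Row 1 must use u_{1,j}. The conflict then forces row 2 to use u_{2,j}, and so on. Row 4n is left with no available middle vertex, a contradiction. So a bypass is used. It lies on P₁, and hence clause j is satisfied.

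Conversely, take a satisfying assignment. Route P₁ through the true rows, P₂ through the false rows, and P₃ through the buffers. For each clause j, choose a true row r that has a bypass b_{r,j}. Use that bypass, use the upper vertices in rows of smaller index, and use the lower vertices in rows of larger index. These paths are good. ∎

Let Γ⁺ be Γ with the conflicts added as edges. The rows and the conflict edges can be drawn without crossings in a rectangle, with the row ends on its left and right sides. Every other edge between non-terminals joins two row ends on the same side whose row indices differ by at most six.

By (T7), and since there are only six terminals, **Γ⁺ excludes a fixed clique minor, independently of φ**. Subdividing edges, adding pendant trees and adding boundedly many arbitrary vertices all preserve this property, with a possibly larger fixed clique.

### Proof of Theorem 3(a)

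Replace every edge of Γ by a path of length d. For every conflict, and for every pair {b,s₁} where b is a bypass, add the following gadget. Join the two vertices of the pair by a new path of length d − 1. Choose an internal vertex z of this path, and join z to each of s₂ and s₃ by a new path of length d − 1.

After the terminals are deleted, this graph is a subdivision of a subgraph of Γ⁺ with pendant trees added. So it excludes a fixed clique minor, independently of d.

Consider three linking paths at pairwise distance at least d. None uses a vertex z, since z is within distance d − 1 of both s₂ and s₃. Without the vertices z, the gadgets consist of dead ends. So the paths correspond to disjoint paths of Γ. The gadgets prevent both vertices of a conflict from being used, and they prevent P₂ from using a bypass. Hence the paths are good.

Conversely, take good paths and subdivide them. A shortest connection between two of them starts and ends at vertices of Γ. It consists of subdivided edges and passages through gadgets.

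Each of these has length at least d, except a passage between the two vertices of a gadget's defining pair, which has length d − 1. Since 2(d − 1) ≥ d, a connection shorter than d would be a single such passage. But no defining pair is split between two good paths. Lemma 12 completes the proof. ∎

### Proof of Theorem 3(b)

In an *induced model* of H, two branch sets are adjacent exactly when the corresponding vertices of H are adjacent.

**A rooted version.** Let Γ′ be Γ with every edge subdivided once. Define three vertex sets.

- V₁ is the component of Γ′ containing s₁, with s₂ and t₂ removed.
- V₂ is the same component, with s₁, t₁ and all bypasses removed.
- V₃ is the other component.

Form G₀ from Γ′ by adding the conflicts as edges, and adding vertices a₁, a₂, a₃, where a_i is adjacent exactly to V(Γ′) ∖ V_i. There is a constant p ≥ 3, independent of φ, such that G₀ is K_p-minor-free.

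Let H₀ have the nine vertices s_i, t_i, a_i for i = 1, 2, 3. Its edges are s_it_i for each i, and a_is_j and a_it_j for i ≠ j. Call an induced model of H₀ in G₀ *rooted* if each branch set contains the vertex of the same name.

Good paths give pairwise anticomplete paths P_i in G₀ with V(P_i) ⊆ V_i. The sets V(P_i) ∖ {t_i}, {t_i} and {a_i} then form a rooted model.

Conversely, take a rooted model, and let Y_i be the union of the branch sets of s_i and t_i. The sets Y_i are connected and pairwise anticomplete. The set Y_i contains none of a₁, a₂, a₃ and no neighbour of a_i, so Y_i ⊆ V_i. No conflict edge lies inside V_i. Hence s_i–t_i paths chosen in the sets Y_i give good paths.

By Lemma 12, a rooted model exists if and only if φ is satisfiable.

**Removing the roots.** Number the nine named vertices ρ₁, …, ρ₉. In both G₀ and H₀, attach at ρ_i a clique Q_i of size p + i, consisting of ρ_i and new vertices. Call the resulting graphs G and H. The graph H is fixed, and G is K_{p+10}-minor-free. A rooted model of H₀ extends to an induced model of H in G.

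Conversely, take any induced model of H in G. A model of a complete graph on at least three vertices restricts to a model of the same graph in one 2-connected block. For the clique Q_i of H, that block must be a clique Q_j of G with j ≥ i.

The nine cliques of H are disjoint. Taking i = 9, 8, …, 1 in turn, we find that j = i, and that each branch set of the clique Q_i of H contains exactly one vertex of the clique Q_i of G.

Any of these branch sets that avoids ρ_i is a single vertex, all of whose neighbours lie in Q_i. In H, the vertex ρ_i has a neighbour outside Q_i. So the branch set of ρ_i contains ρ_i.

All the added clique vertices of G now belong to branch sets of added clique vertices of H. The remaining nine branch sets therefore lie in G₀, where they form a rooted model of H₀. ∎

## 7. An open question

Is Induced Disjoint Paths fixed-parameter tractable in k on K_h-minor-free graphs? Proposition 8 does not rule this out, since it places no restriction on the edges outside the disc. It does show that an irrelevant-vertex theorem with a constant number of cycles would have to use the excluded minor outside the flat part of the graph.
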